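\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\dn}{\delta_n}
\newcommand{\rme}{{\rm e}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wL}{w_{\rm Lag}}

\begin{document}

\title{\bf Perturbed Hankel Determinants: A Short Route from the Deformed Laguerre Weight to Painlev\'e V}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof that the Hankel determinant of the weight
$x^{\al}\rme^{-x}(x+t)^{\la}$ is governed by the Jimbo-Miwa-Okamoto $\sigma$--form of Painlev\'e V.
Chen and McKay obtained this result with ladder operators, in their study of the mutual information
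of multiple-input multiple-output (MIMO) wireless channels. Here we use only orthogonality, one
dilation and one translation. These changes of variable let us place the parameter $t$ in any one of
the three factors of the weight. Placing it in the exponential gives the Toda equation. Placing it in
either power makes a certain $2\times2$ matrix have rank at most one. The $\sigma$--form then follows
from $(a-b)^2=(a+b)^2-4ab$. The result holds for all $\al>-1$ and complex $\la$, and the same three
relations also give the discrete $\sigma$--form.
\end{abstract}

\section{Introduction and Preliminaries}

Wireless links with several antennas at each end have been studied intensively since the work of
Telatar \cite{Telatar} and of Foschini and Gans \cite{Foschini}. Under fading, the mutual information
of such a link is random, and its distribution determines how often a given data rate fails. For a
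single user, the moment generating function of this random variable is, up to normalization, the
Hankel determinant
\begin{equation}\label{eq:Dn}
D_n(t,\la)=\det\left(\int_0^\infty x^{i+j}\,w(x,t)\,dx\right)_{i,j=0}^{n-1}
\end{equation}
of the deformed Laguerre weight
\begin{equation}\label{eq:w}
w(x,t)=x^{\al}\,\rme^{-x}\,(x+t)^{\la},\qquad x>0,\quad t>0 .
\end{equation}
The main theorem of Chen and McKay \cite[Theorem 1]{CM} represents $D_n$ through a solution of the
$\sigma$--form of Painlev\'e V \cite{JM,Okamoto}.

Three methods have been used to establish this connection. Forrester and Witte \cite{FW} treated the
same determinant earlier, as an average over the Laguerre unitary ensemble, by placing it in a sequence
of $\tau$--functions from Okamoto's theory. Osipov and Kanzieper \cite{OK} combined the KP hierarchy
with Virasoro constraints to obtain an equation of Chazy type, which they then identified with
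Painlev\'e V. The most elementary of the three is the ladder operator method \cite{Magnus,CI} adopted in
\cite{CM}; see \cite{BCM} for an exposition and \cite{MuLyu,MinWu} for recent developments. In that
method one first proves lowering and raising relations and their compatibility conditions $(S_1)$,
$(S_2)$, $(S_2')$. One then computes their coefficients by integration by parts, expands in partial
fractions, and combines the resulting difference equations with derivatives in $t$.

In this paper we show that only the differentiation in $t$ is needed. By an affine change of $x$, the
parameter $t$ can be moved into whichever factor of (\ref{eq:w}) we please. In each case the orthogonal
polynomials satisfy an identity which holds regardless of the other two factors and takes a few lines
to prove. The three identities together give the theorem.

Most of the ingredients have appeared before. The three forms of the weight are displayed in the
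introduction of \cite{FW}, and translation and dilation underlie the two lowest Virasoro constraints
used in \cite{OK}. Lemma \ref{lem:toda} is classical. The relations (\ref{eq:I})--(\ref{eq:III}) all
occur in \cite{CM}, as consequences of the compatibility conditions, and our last algebraic step is a
rearrangement of the one made there. Our contribution is the direct derivation of these relations, in
which the single Lemma \ref{lem:pole}, applied twice, takes the place of the ladder operators. We have
not found this argument in the literature.

The rest of this section recalls the communication model. Section \ref{sec:main} proves two lemmas on
general weights and applies them to obtain the continuous and discrete $\sigma$--forms. Section
\ref{sec:end} compares the argument with the earlier ones.

\subsection{Single-User MIMO and the Deformed Laguerre Weight}

Let $\mathbf H$ be an $n_r\times n_t$ channel matrix with independent standard complex Gaussian
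entries. With independent Gaussian inputs of equal power and signal-to-noise ratio $n_t/t$, the mutual
information is $I=\log\det(\mathbf I+\mathbf H\mathbf H^\dagger/t)$. Put $n=\min\{n_r,n_t\}$ and
$\al=|n_r-n_t|$. The Wishart eigenvalue density and the Andr\'eief identity give \cite{CM}
\[
E\big(\rme^{\la I}\big)=t^{-n\la}\,\frac{D_n(t,\la)}{D_n[\wL]},
\]
where $D_n[\wL]=D_n(t,0)>0$ is the Hankel determinant of $\wL(x)=x^\al\rme^{-x}$. This formula is
motivation only and is not used below.

\begin{remark}
Square channels have $\al=0$, and the characteristic function of $I$ requires imaginary $\la$. We
therefore state the results for $\al>-1$ and $\la\in\mathbb C$.
\end{remark}

\section{Exact Characterization via Changes of Variable}\label{sec:main}

Throughout, $n\ge1$ and a prime denotes $d/dt$.

\subsection{Preliminaries of Orthogonal Polynomials and their $t$ Evolution}

In this subsection $w$ is any positive weight on an interval, with finite moments of all orders, and
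$\av f=\int fw\,dx$. Its monic orthogonal polynomials are written
\[
P_k(x)=x^k+\p_kx^{k-1}+\cdots,\qquad \av{P_jP_k}=h_k\,\delta_{jk},\qquad \p_0=0,
\]
and we put $\bt_n=h_n/h_{n-1}$. By orthogonality, if $\deg f\le k$ then $\av{P_kf}$ is $h_k$ times the
coefficient of $x^k$ in $f$. Passing from the basis $x^k$ to the basis $P_k$ shows that the Hankel
determinant of $w$ is $D_n=h_0h_1\cdots h_{n-1}$.

For $K,s>0$ and real $b$, the monic orthogonal polynomials of the weight $K\,w(sx+b)$ are
$s^{-k}P_k(sx+b)$. Hence
\begin{equation}\label{eq:affine}
w(x)\mapsto K\,w(sx+b)\qquad\text{sends}\qquad
h_k\mapsto K s^{-2k-1}h_k,\qquad \p_k\mapsto\frac{\p_k+kb}{s}.
\end{equation}

Now let $w$ depend on $t$. We say that $w$ has \emph{rate} $g=g(x,t)$ if $\av f'=\av{gf}$ for every
polynomial $f$ independent of $t$. This is the case when $\partial_tw=gw$ and one may differentiate
under the integral sign. The coefficients of $P_k$ are rational functions of the moments, so they are
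then differentiable, and $\partial_tP_k=\p_k'x^{k-1}+\cdots$ has degree less than $k$. Differentiating
$\av{P_k^2}=h_k$ and $\av{P_nP_{n-1}}=0$ therefore gives
\begin{equation}\label{eq:var}
\av{gP_k^2}=h_k',\qquad \av{gP_nP_{n-1}}=-h_{n-1}\,\p_n' .
\end{equation}
We need two choices of $g$. The first gives the Toda equation; we include the standard proof, which
can be found for instance in \cite[Section 2]{BCE}.

\begin{lemma}\label{lem:toda}
If $w$ has rate $-x$, then $(\log D_n)'=\p_n$ and $\p_n'=\bt_n$.
\end{lemma}

\begin{proof}
We have $xP_k=P_{k+1}+(\p_k-\p_{k+1})x^k+\cdots$, so (\ref{eq:var}) gives
$h_k'/h_k=\p_{k+1}-\p_k$. Summing over $0\le k<n$ proves the first claim. The second follows from
(\ref{eq:var}) and $\av{P_n\cdot xP_{n-1}}=h_n$.
\end{proof}

\begin{lemma}\label{lem:pole}
If $w$ has rate $g=\nu/(x-c)$, where $c$ may depend on $t$, then
\[
\bt_n\,(\log h_n)'\,(\log h_{n-1})'=\p_n'\,(\p_n'+\nu).
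\]
\end{lemma}

\begin{proof}
Write $P_j(x)=P_j(c)+(x-c)Q_j(x)$, where $Q_j$ is monic of degree $j-1$ (and $Q_0=0$). Then
\[
\av{gP_kP_j}-\nu\av{P_kQ_j}=\av{gP_k}\,P_j(c).
\]
For $k,j\in\{n,n-1\}$, the term $\av{P_kQ_j}$ vanishes, except that $\av{P_{n-1}Q_n}=h_{n-1}$. By
(\ref{eq:var}), these four equations read
\[
\begin{pmatrix} h_n' & -h_{n-1}\,\p_n'\\[2pt] -h_{n-1}(\p_n'+\nu) & h_{n-1}'\end{pmatrix}
=\begin{pmatrix}\av{gP_n}\\[2pt] \av{gP_{n-1}}\end{pmatrix}
\begin{pmatrix}P_n(c) & P_{n-1}(c)\end{pmatrix}.
\]
The right side has determinant zero, so $h_n'h_{n-1}'=h_{n-1}^2\,\p_n'(\p_n'+\nu)$. Now divide by
$h_{n-1}^2$.
\end{proof}

\begin{remark}
Lemma \ref{lem:pole} is an elementary version of a fact familiar from isomonodromy theory: the residue
matrix of the Lax operator at an algebraic singularity of the weight has constant determinant. Compare
\cite{Magnus}, and the bilinear identities of \cite{FW2} for the unit circle. No Lax operator is needed
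here, and nothing is assumed about the factor of $w$ that does not move.
\end{remark}

\subsection{Painlev\'e V Continuous $\boldsymbol\sigma$--Form and the Deformed Laguerre Weight}

From now on $w$ is the weight (\ref{eq:w}), and
\[
H_n(t):=t\,\frac{D_n'(t,\la)}{D_n(t,\la)},\qquad \dn:=n(n+\al+\la).
\]

\begin{theorem}[{\cite[Theorem 1]{CM}}]\label{thm:main}
Let $\al>-1$ and $\la\in\mathbb C$. At every $t>0$ with $D_n(t,\la)\ne0$,
\begin{equation}\label{eq:sigma}
(tH_n'')^2=\big[tH_n'-H_n+(2n+\al+\la)H_n'+n\la\big]^2
-4\,(tH_n'-H_n+\dn)\big[(H_n')^2+\la H_n'\big].
\end{equation}
If $D_n(\cdot,\la)$ has no zero in $[t,\infty)$, then
\begin{equation}\label{eq:rep}
D_n(t,\la)=D_n[\wL]\;t^{n\la}\exp\left(\int_\infty^t\frac{H_n(x)-n\la}{x}\,dx\right).
\end{equation}
For real $\la$ the weight is positive, so $D_n>0$ and both formulas hold for all $t>0$.
\end{theorem}

The constant $D_n[\wL]$ is omitted from the printed statement in the preprint \cite{CM} and is restored
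in \cite{BCM}. We prove (\ref{eq:sigma}) first for $\al>1$ and real $\la$, and remove this restriction
in Section \ref{sec:general}.

\subsubsection{Three Forms of the Weight}

Let $h_k$, $\p_n$ and $\bt_n$ belong to $w$, and put $R_k=(\log h_k)'$. All of these are smooth in
$t>0$, because the moments are. Consider the weights
\[
\begin{array}{clll}
{\rm(a)} & t^{-\al-\la}\,w(tx,t)=x^\al\,(x+1)^\la\,\rme^{-tx}, & x>0, & \text{with rate } -x;\\[4pt]
{\rm(b)} & w(x,t)=x^\al\,(x+t)^\la\,\rme^{-x}, & x>0, & \text{with rate } \la/(x+t);\\[4pt]
{\rm(c)} & \rme^{-t}\,w(x-t,t)=(x-t)^\al\,x^\la\,\rme^{-x}, & x>t, & \text{with rate } -\al/(x-t).
\end{array}
\]
In each case dominated convergence justifies differentiation under the integral sign. The moving
endpoint in (c) contributes nothing, since for $\al>1$ that weight, extended by zero to $x\le t$, is
continuously differentiable in $t$.

By (\ref{eq:affine}), passing to (a) replaces $h_k$ by $t^{-2k-1-\al-\la}h_k$ and $\p_n$ by $\p_n/t$.
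It therefore replaces $D_n$ by $t^{-\dn}D_n$ and $\bt_n$ by $\bt_n/t^2$. Lemma \ref{lem:toda} gives
$(H_n-\dn)/t=\p_n/t$ and $(\p_n/t)'=\bt_n/t^2$. Thus $\p_n=H_n-\dn$, so that $\p_n'=H_n'$, and
\begin{equation}\label{eq:I}
\bt_n=tH_n'-H_n+\dn .
\end{equation}
Lemma \ref{lem:pole} applied to (b), with $\nu=\la$, gives
\begin{equation}\label{eq:II}
\bt_nR_nR_{n-1}=H_n'\,(H_n'+\la).
\end{equation}
By (\ref{eq:affine}), passing to (c) replaces $h_k$ by $\rme^{-t}h_k$ and $\p_n$ by $\p_n-nt$, and
leaves $\bt_n$ unchanged. Lemma \ref{lem:pole} applied to (c), with $\nu=-\al$, gives
\begin{equation}\label{eq:III}
\bt_n(R_n-1)(R_{n-1}-1)=(H_n'-n)(H_n'-n-\al).
\end{equation}

\subsubsection{The $\boldsymbol\sigma$--Form}

Subtracting (\ref{eq:III}) from (\ref{eq:II}), we find
\begin{equation}\label{eq:sum}
\bt_n(R_n+R_{n-1})=\bt_n+(2n+\al+\la)H_n'-n(n+\al).
\end{equation}
By (\ref{eq:I}), the right side is the first square bracket in (\ref{eq:sigma}). Differentiating
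$\bt_n=h_n/h_{n-1}$ and (\ref{eq:I}), we also find
\[
\bt_n(R_n-R_{n-1})=\bt_n'=tH_n''.
\]
In view of (\ref{eq:I}) and (\ref{eq:II}), equation (\ref{eq:sigma}) is therefore the identity
\[
\big[\bt_n(R_n-R_{n-1})\big]^2=\big[\bt_n(R_n+R_{n-1})\big]^2-4\,\bt_n\cdot\bt_nR_nR_{n-1}.
\]

\subsubsection{General Parameters and the Integral Representation}\label{sec:general}

Fix $t>0$. The moments of $w$ and their $t$ derivatives are holomorphic in $(\al,\la)$ for
$\operatorname{Re}\al>-1$ and $\la\in\mathbb C$. After multiplication by $D_n^6$, both sides of
(\ref{eq:sigma}) are polynomials in these functions and in $\al$ and $\la$. They agree for $\al>1$ and
real $\la$, and so they agree throughout, by the identity theorem in each variable.

Finally, dominated convergence gives
\[
F(t):=t^{-n\la}D_n(t,\la)
=\det\left(\int_0^\infty x^{i+j}\Big(1+\frac xt\Big)^{\la}\wL(x)\,dx\right)_{i,j=0}^{n-1}
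\longrightarrow D_n[\wL]>0
\]
as $t\to\infty$. Since $F'/F=(H_n-n\la)/t$, integration from $\infty$ to $t$ yields (\ref{eq:rep}).
This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
Let $A$, $B$, $C$ denote the right sides of (\ref{eq:I}), (\ref{eq:II}), (\ref{eq:III}). Equation
(\ref{eq:sigma}) says that $(tH_n'')^2=(A+B-C)^2-4AB$. This expression is symmetric in $A$, $B$, $C$,
so it also equals $(B+C-A)^2-4BC$. With $\sigma=H_n-n\la$ and
$(\nu_0,\nu_1,\nu_2,\nu_3)=(0,\la,-n,-n-\al)$, the second version reads
\[
(t\sigma'')^2=\Big[\sigma-t\sigma'+2(\sigma')^2+(\nu_0+\nu_1+\nu_2+\nu_3)\,\sigma'\Big]^2
-4\prod_{i=0}^3(\sigma'+\nu_i),
\]
which is the standard form of the Jimbo-Miwa-Okamoto equation \cite{JM,Okamoto,FW}.
\end{remark}

\subsection{Discrete $\boldsymbol\sigma$--Form and the Deformed Laguerre Weight}

The same relations give the difference equation in $n$ of \cite[Theorem 2]{CM}. We state it in the
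corrected form of \cite{BCM}, with denominators cleared. Here $D_0=1$ and $H_0=0$.

\begin{theorem}
Let $\al>-1$ and $\la\in\mathbb C$, and put
\[
X=n(n+\al)t+(t+H_{n-1}-H_{n+1})(H_n-\dn),\qquad Y=2n+\al+\la+t+H_{n-1}-H_{n+1}.
\]
At every $t>0$ with $D_{n-1}D_nD_{n+1}\neq0$,
\begin{equation}\label{eq:discrete}
X\,(X+\la tY)=Y\big[X+(\dn-H_n)Y\big](H_{n+1}-H_n)(H_n-H_{n-1}).
\end{equation}
\end{theorem}

\begin{proof}
Let $\al>1$ and let $\la$ be real. Since $h_k=D_{k+1}/D_k$, we have $tR_k=H_{k+1}-H_k$. Multiplying
(\ref{eq:sum}) by $t$ and substituting (\ref{eq:I}) gives $tH_n'\,Y=X$, and hence
$\bt_nY=X+(\dn-H_n)Y$. Multiplying (\ref{eq:II}) by $t^2Y^2$ now gives (\ref{eq:discrete}). The
remaining parameters follow as in Section \ref{sec:general}, after multiplication by a power of
$D_{n-1}D_nD_{n+1}$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have derived the Painlev\'e V representation of the single-user MIMO determinant from the two
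derivative formulas (\ref{eq:var}), applied to three affinely equivalent weights. Each factor of the
weight contributes one of the relations (\ref{eq:I})--(\ref{eq:III}), and the $\sigma$--form results
from eliminating $R_n$ and $R_{n-1}$.

In \cite{CM,BCM}, relations (\ref{eq:II}) and (\ref{eq:III}) come from the double poles of $(S_2')$,
while (\ref{eq:I}) also requires its simple poles, the condition $(S_1)$ and a summation over the
degree. Here no polynomial is ever differentiated in $x$. As a result, the ladder operators, their
compatibility conditions, the integrations by parts and the partial fractions all drop out. In contrast
to \cite{FW,OK}, the proof uses no result from the theory of integrable systems. The multi-user and
Coulomb fluid results of \cite{CM} are separate from the theorem proved here and have not been
considered.

\begin{thebibliography}{99}

\bibitem{BCE} E. Basor, Y. Chen and T. Ehrhardt, Painlev\'e V and time-dependent Jacobi polynomials,
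\emph{J. Phys. A} {\bf 43} (2010), 015204; arXiv:0905.2620.

\bibitem{BCM} E. Basor, Y. Chen and M. R. McKay, Perturbed Laguerre unitary ensembles, Hankel
determinants, and information theory, arXiv:1303.0773 (2013).

\bibitem{CI} Y. Chen and M. E. H. Ismail, Ladder operators and differential equations for orthogonal
polynomials, \emph{J. Phys. A} {\bf 30} (1997), 7817--7829.

\bibitem{CM} Y. Chen and M. R. McKay, Perturbed Hankel determinants: applications to the information
theory of MIMO wireless communications, arXiv:1007.0496 (2010).

\bibitem{FW} P. J. Forrester and N. S. Witte, Application of the $\tau$-function theory of Painlev\'e
equations to random matrices: $P_{\rm V}$, $P_{\rm III}$, the LUE, JUE and CUE, \emph{Comm. Pure Appl.
Math.} {\bf 55} (2002), 679--727; arXiv:math-ph/0201051.

\bibitem{FW2} P. J. Forrester and N. S. Witte, Discrete Painlev\'e equations, orthogonal polynomials on
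the unit circle and $N$-recurrences for averages over $U(N)$ -- $P_{\rm VI}$ $\tau$-functions,
arXiv:math-ph/0308036 (2003).

\bibitem{Foschini} G. J. Foschini and M. J. Gans, On limits of wireless communications in a fading
environment when using multiple antennas, \emph{Wireless Personal Commun.} {\bf 6} (1998), 311--335.

\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential
equations with rational coefficients II, \emph{Physica D} {\bf 2} (1981), 407--448.

\bibitem{Magnus} A. P. Magnus, Painlev\'e-type differential equations for the recurrence coefficients
of semi-classical orthogonal polynomials, \emph{J. Comput. Appl. Math.} {\bf 57} (1995), 215--237.

\bibitem{MinWu} C. Min and X. Wu, Asymptotics of the Hankel determinant and orthogonal polynomials
arising from the information theory of MIMO systems, arXiv:2510.06739 (2025).

\bibitem{MuLyu} X. Mu and S. Lyu, Hankel determinants for a deformed Laguerre weight with multiple
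variables and generalized Painlev\'e V equation, arXiv:2410.22780 (2024).

\bibitem{Okamoto} K. Okamoto, Studies on the Painlev\'e equations II. Fifth Painlev\'e equation
$P_{\rm V}$, \emph{Japan. J. Math.} {\bf 13} (1987), 47--76.

\bibitem{OK} V. Al. Osipov and E. Kanzieper, Correlations of RMT characteristic polynomials and
integrability: Hermitean matrices, \emph{Ann. Physics} {\bf 325} (2010), 2251--2306; arXiv:1003.0757.

\bibitem{Telatar} \.I. E. Telatar, Capacity of multi-antenna Gaussian channels, \emph{European Trans.
Telecommun.} {\bf 10} (1999), 585--595.

\end{thebibliography}

\end{document}
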